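\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{define}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{open}[theo]{Open Problem}
\newtheorem{claim}{Claim}[theo]

\newcommand{\D}{{\cal D}}
\newcommand{\e}{\epsilon}
\newcommand{\E}{{\rm E}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\one}{{\bf 1}}

\title{\large\bf Testing Bipartiteness in the VDF Bounded-Degree Graph Model\\
with $\tO(\sqrt N)$ Queries and No Evaluation Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the vertex-distribution-free (VDF) version of the bounded-degree graph model, the tester samples vertices from an unknown distribution $\D$, and distances between graphs are measured according to $\D$. Goldreich (2019) obtained testers of square-root complexity for Bipartiteness and cycle-freeness after augmenting this model with an oracle that evaluates $\D$. He asked for the complexity of testing Bipartiteness in the original model.

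We dispense with the evaluation oracle. For every fixed proximity parameter $\e$, we test both properties with one-sided error, using a constant number of samples and $\tO(\sqrt N)$ queries, where $N$ is the number of vertices. The testers are not told $N$. For Bipartiteness this is optimal up to the polylogarithmic factor, even when $\D$ is uniform.

As a function of both parameters, our bound is $\sqrt N\cdot(\e^{-1}\log N)^{O(1/\e^2)}$. We show that an exponential dependence on $1/\e$ cannot be avoided: testing Bipartiteness requires $2^{\Omega(1/\e)}\cdot\sqrt N$ queries and samples for all small $\e$ down to $\Theta(1/\log N)$.
\end{abstract}

\tableofcontents

\section{Introduction}
A property tester inspects a small part of a large object, and decides whether the object has a given property or is far from having it (see the textbook~\cite{G:pt}). For graphs, the two most studied frameworks are the dense graph model~\cite{GGR} and the bounded-degree graph model~\cite{GR}. In both, the tester may select vertices uniformly, and all vertices count equally in the definition of distance.

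Bipartiteness is a central example in the bounded-degree model. Goldreich and Ron showed that testing it on $N$-vertex graphs requires $\Omega(\sqrt N)$ queries~\cite{GR}, and that $\tO(\sqrt N)\cdot\poly(1/\e)$ queries suffice~\cite{GR2}. Their tester was extended to general graphs in~\cite{KKR}. Recently, Fei and Rubinfeld~\cite{FR} reduced its complexity to $O(\sqrt N\log N)$ for constant $\e$.

The vertex-distribution-free (VDF) models of~\cite{G:vdf} replace the uniform distribution by an arbitrary and unknown distribution $\D$. It supplies the tester's samples, and it also determines how much each part of the graph matters. (The dense case was studied further in~\cite{GS}.) Goldreich~\cite{G:aug} extended the tester of~\cite{GR2} to the bounded-degree VDF setting, {\em provided that the tester can also obtain $\D(v)$ for any vertex $v$ of its choice}. His tester uses these values at every step of its random walks.

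In this work we show that square-root complexity is attainable in the original model. Our tester finds out where to walk by observing the collisions of its own walks, and it uses $\D$ only for selecting a few start vertices.

\subsection{The vertex-distribution-free model}
We fix a degree bound $d\geq3$, on which hidden constants may depend. A graph $G=(V,E)$ is accessed via its incidence function $g:V\times[d]\to V\cup\{\bot\}$, which lists the neighbors of each vertex, followed by $\bot$'s. Given a distribution $\D$ on $V$, the graph is {\sf $\e$-far} from a property $\Pi$ if $\Pr_{v\gets\D,\,i\in[d]}[g(v,i)\neq g'(v,i)]>\e$ for every incidence function $g'$ of a graph in $\Pi$.

\begin{define}[VDF tester~\cite{G:vdf}]
A {\sf VDF tester} for $\Pi$ gets $\e$ as input, may query $g$, and may draw independent samples from $\D$. For every $G$ and $\D$, it must accept with probability at least $2/3$ if $G\in\Pi$, and reject with probability at least $2/3$ if $G$ is $\e$-far from $\Pi$ according to $\D$. It has {\sf one-sided error} if it never rejects a graph in $\Pi$.
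\end{define}

In the {\sf augmented} model of~\cite{G:aug}, the tester also has an {\sf evaluation oracle}, which returns $\D(v)$ on query $v$. The {\sf $\eta$-effective support size} of $\D$ is the least size of a set that has probability at least $1-\eta$. The main result of~\cite[Thm.~1.4]{G:aug} is an augmented tester for Bipartiteness of expected complexity $\tO(\sqrt n)\cdot\poly(1/\e)$, where $n$ is the $\e/5$-effective support size of $\D$. The complexity in the original model was left open~\cite[Open Problem~1.6]{G:aug}, and we know of no published sublinear bound for it.

\subsection{Our results}
Our main result is a nearly optimal tester in the original model. Throughout, we count queries and samples, and do not account for computation.

\begin{theo}[testing Bipartiteness in the VDF model]\label{bip:thm}
Bipartiteness has a VDF tester of one-sided error that uses $O(1/\e)$ samples and makes an expected number of
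\[
\sqrt N\cdot(\e^{-1}\log N)^{O(1/\e^2)}
\]
queries, where $N$ is the number of vertices. The tester gets no evaluation oracle, and no information about $N$.
\end{theo}

Together with~\cite{GR}, this shows that the complexity of the problem is $\widetilde\Theta(\sqrt N)$ for every sufficiently small constant $\e$. Our bound refers to $N$ rather than to the effective support size. The latter parameter can be restored by using very inaccurate evaluations.

\begin{coro}[a crude evaluation oracle suffices]\label{crude:cor}
Suppose that the tester is given an upper bound $n$ on the $\e/5$-effective support size of $\D$, a number $\kappa\geq1$, and oracle access to a function $\widehat\D$ that satisfies $\D(v)/\kappa\leq\widehat\D(v)\leq\kappa\D(v)$ for all $v$. Then, Theorem~\ref{bip:thm} holds with $N$ replaced by $O(\kappa^2n/\e)$.
\end{coro}

The evaluation oracle can also be removed from the cycle-freeness tester of~\cite[Thm.~1.5]{G:aug}.

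\begin{theo}[testing cycle-freeness in the VDF model]\label{cyc:thm}
Theorem~\ref{bip:thm} holds also for cycle-freeness.
\end{theo}

One may hope to have a polynomial dependence on $1/\e$ in Theorem~\ref{bip:thm}, as in the standard and augmented models. This is impossible.

\begin{theo}[the dependence on $\e$ must be exponential]\label{lb:thm}
For every $\e\leq1/(80d)$ and all sufficiently large $N$, any VDF tester for Bipartiteness of $N$-vertex graphs uses an expected number of
\[
\Omega\left(\min\left\{2^{1/(80d\e)},N^{0.1}\right\}\cdot\sqrt N\right)
\]
queries and samples on some input. This holds even if the tester has two-sided error and knows the vertex-set.
\end{theo}

Taking $\e=\Theta(1/\log N)$ rules out complexity $\tO(\sqrt N)\cdot\poly(1/\e)$ in the original model. Our results fall short of a tight bound in two respects.

\begin{open}[the exact complexity]
Can Bipartiteness be tested in the VDF model using $O(\sqrt N)$ queries for every fixed $\e$? Can the exponent $O(1/\e^2)$ in Theorem~\ref{bip:thm} be reduced to $O(1/\e)$?
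\end{open}

\subsection{Techniques}
The difficulty is that $\D$ may reside on a small subgraph, which random walks leave at once. Consider a non-bipartite expander that carries all of $\D$, and attach to each of its vertices a private bipartite expander on $m$ vertices. A walk that enters such a trap needs about $m$ steps to return. Collisions expose the trap after about $\sqrt m$ steps, and this is all that we can afford. Traps may also be nested, shared, and of many different sizes. Since there are about $\log N$ scales, we cannot lose even a constant factor at each of them.

\paragraph{Proving Theorem~\ref{bip:thm}.}
We explore the graph by a branching random walk, with polylogarithmic branching factor $B$. A tree of level $j$ takes a short walk and then splits into $B$ trees of level $j-1$. There are three ingredients.

First, a short walk from $v$ is {\em flagged} at level $j$ if trees grown at its endpoint collide with trees grown at $v$. Leaves that lie below flagged steps are given small weight, and this keeps the $\ell_2$-norm of the expected weighted leaf-count at most~1. Consequently, once $B^j$ is much larger than $\sqrt N$, almost all the weight must have been lost.

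Second, each vertex chooses its short walks by the multiplicative weights method~\cite{LW}, aiming to lose little weight. The rounds of the learning process are the levels. Level $j$ uses only feedback from levels that are lower by a constant, which makes the feedback cheap; the delay is handled by interleaving copies of the learner, as in~\cite{WO}. We show that the loss is polylogarithmic as soon as there is {\em one} short walk that is never flagged in either direction. On the other hand, by Trevisan's argument~\cite{T}, a graph that is far from bipartite contains a heavy subgraph on which the signed random walk contracts. A typical short walk in this hidden subgraph is never flagged, unless an odd cycle is easy to find nearby. Hence, if we keep increasing the level until the loss is large, we find an odd cycle on the way.

Third, an accurate collision test costs more than the tree that it examines, so we cannot apply it at every node. We use a coarse test, which is cheap enough to be applied everywhere, and a fine test, which is applied only on the paths to colliding leaves. The coarse test ensures that a fine flag need only reduce the weight by a moderate factor. This in turn implies that few colliding leaves are examined before the outcome of a test is known.

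Detecting odd cycles by collisions of opposite parity is the idea of~\cite{GR2}, and analyzing such collisions through vectors is in the spirit of~\cite{FR}. A staged use of collision tests for pruning random walks appears, in the context of clustering, in~\cite{Clust}.

\paragraph{Proving Theorems~\ref{cyc:thm} and~\ref{lb:thm}.}
For cycle-freeness we use the reduction of~\cite{CGRSSS}, which assigns random signs to the edges. Its analysis in~\cite[Lem.~3.1]{G:aug} loses a factor of $\log N$ in the distance, which we cannot afford. We prove the conjecture, made in~\cite[Sec.~3]{G:aug}, that only a constant factor is lost. For the lower bound we start from a random graph with random parities, following~\cite{GR}, and hide each edge at the leaves of two binary trees of depth $\Theta(1/\e)$.

\subsection{Discussion}
The core of our tester is a local search that never consults $\D$. Its guarantee (Theorem~\ref{search:thm}) holds for all weightings of the edges simultaneously, so it applies also to arbitrary distributions on the edges of a bounded-degree graph. In contrast, testing Bipartiteness from edge samples alone, with no queries, has linear complexity for general graphs~\cite{Fei}.

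The polylogarithmic factor has a specific source. The tests at each level must cost only a $1/\log N$ fraction of the exploration. The walk is therefore unaware of traps whose size is within a polylogarithmic factor of the current scale, and we pay for this in the regret of the learner.

\section{The Bipartiteness Tester}
It is convenient to work with {\sf signed graphs}, in which each edge $e$ has a sign $\sigma(e)\in\{\pm1\}$ that is revealed along with the edge. The sign of a walk is the product of the signs of its edges. A coloring $\chi:V\to\{\pm1\}$ {\sf violates} the edge $\{u,v\}$ if $\chi(u)\chi(v)\neq\sigma(\{u,v\})$. Given non-negative edge weights, the {\sf frustration} is the minimum, over all colorings, of the weight of the violated edges. For Bipartiteness we set all signs to $-1$, so that the negative cycles are the odd ones.

\begin{theo}[a local search for negative cycles]\label{search:thm}
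There is a randomized procedure that, given $\delta\in(0,1/2]$, a vertex $s$, and oracle access to a signed graph of degree at most $d$, either outputs a negative cycle or halts with no output. Let ${\rm succ}(s)$ be the probability that it outputs a cycle.
\begin{enumerate}
\item Its expected number of queries is $\sqrt N\cdot(\delta^{-1}\log N)^{O(1/\delta^2)}$, where $N\geq2$ is any upper bound on the size of the connected component of $s$.
\item For every weighting $\wt$ of the edges that has total weight at most $1$ and frustration at least $\delta$,
\[
\sum_{\{u,v\}\in E}\wt(\{u,v\})\cdot\frac{{\rm succ}(u)+{\rm succ}(v)}2\geq\frac\delta3.
\]
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{bip:thm} and Corollary~\ref{crude:cor}]
Let $\wt(\{u,v\})=(\D(u)+\D(v))/d$; these weights sum to at most~1. Removing an edge requires changing at most two entries of $g$ at each endpoint. Hence, if $G$ is $\e$-far from bipartite, then its frustration exceeds $\e/2$. Drawing $v\gets\D$ and a uniform $i\in[d]$, and querying $g(v,i)$, selects each edge $e$ with probability $\wt(e)$. If an edge is selected, we run the search from both of its endpoints, with $\delta=\e/2$. We repeat this $O(1/\e)$ times, and reject if and only if an odd cycle is found.

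For the corollary, let $S=\{v:\widehat\D(v)\geq\e/(20\kappa n)\}$, and note that $|S|\leq20\kappa^2n/\e$. Each vertex outside $S$ has probability below $\e/(20n)$, so $\D(V\setminus S)\leq\e/5+\e/20=\e/4$. We ignore the edges that do not meet $S$, which have total weight at most $\e/4$, and run the same tester with $\delta=\e/4$. The remaining graph has at most $(d+1)|S|$ non-isolated vertices.
\end{proof}

The rest of this section proves Theorem~\ref{search:thm}. We made no attempt to optimize the constants.

\subsection{Steered trees and their tables}\label{tables:sec}
The search proceeds in stages $J=1,2,\ldots$, which use independent randomness. Let
\[
\lambda=\delta^2/64,\qquad a=\lceil144\lambda^{-1}\ln(d+1)\rceil,\qquad L=80\cdot(525a+1).
\]
Until Section~\ref{search:sec} we fix a stage $J$, and set
\[
K=Ca^2+J,\qquad B=K^7,\qquad r=\lceil143\lambda^{-1}\ln B\rceil,\qquad W=\{0,1,\ldots,d\}^r,
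\]
where $C$ is a sufficiently large absolute constant. Note that $|W|\leq B^a$ and $(1-\lambda)^r\leq B^{-143}$.

A {\sf word} $w\in W$ describes a walk from any vertex $v$: at vertex $x$, the letter $i$ leads to $g(x,i)$, except that we stay at $x$ if $i=0$ or $g(x,i)=\bot$. We denote the endpoint of this walk by $vw$, and its sign by $\sigma(v,w)$. Following a word is called a {\sf move}, and takes at most $r$ queries. Vectors are indexed by $V$, the vector $\one_x$ is the indicator of $x$, and $\|\cdot\|$ is the $\ell_2$-norm. Inequalities between vectors or matrices are entry-wise.

\paragraph{The tables.}
A {\sf step} is a triple $(j,v,w)$, where $j\in[J]$ is called its level, $v\in V$ and $w\in W$. The tables hold two bits for each step, called its {\sf coarse flag} and its {\sf fine flag}. A step is {\sf flagged} if at least one of them is set. The tables also hold a {\sf value} $\ell_j(v)\geq0$ for each level and vertex, where $\ell_0(v)=0$. The {\sf charge} of a step is
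\[
c_j(v,w)=\begin{cases}\ell_{j-1}(vw)+9&\text{if $(j,v,w)$ is flagged,}\\ \ell_{j-1}(vw)&\text{otherwise.}\end{cases}
\]
The entries are generated at random, by induction on the level. We first describe how they are used.

\paragraph{Drawing words.}
Let $\psi(t)=\max\{-20,\min\{t,40\}\}$ and $f(t)=K^{\psi(t)/40}$. The function $f$ is continuous and non-decreasing, and its range is $[K^{-1/2},K]$.

We define distributions $q_j(v,\cdot)$ on $W$. For $j\leq75$, the distribution is uniform. To draw from $q_{i+75}(v,\cdot)$, we draw $K^4$ independent words from $q_i(v,\cdot)$, accept each such word $w$ independently with probability $f(\ell_i(v)-c_i(v,w))/K$, and output the first accepted word (or the first word, if none is accepted). Lastly, $p_j(v,\cdot)$ is the distribution that outputs the all-zero word with probability $1/K$, and otherwise draws from $q_j(v,\cdot)$. Each draw uses fresh randomness.

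\paragraph{Lineages, trees and probes.}
A {\sf lineage} from $(v,j)$ starts at $x_j=v$ and, for $i=j,\ldots,1$, draws $w_i\gets p_i(x_i,\cdot)$ and sets $x_{i-1}=x_iw_i$. Its steps are the triples $(i,x_i,w_i)$. We partition the levels into {\sf blocks} $\{1,\ldots,30\},\{31,\ldots,60\},\ldots$ The {\sf weight} of a lineage is
\[
B^{-30-2n_{\rm c}-7n_{\rm f}},
\]
where $n_{\rm c}$ is the number of its steps that have a coarse flag, and $n_{\rm f}$ is the number of {\em blocks} in which it has a step with a fine flag. Define
\[
\phi_j(v)=B^j\cdot\E[\text{weight}\cdot\one_{x_0}].
\]
For a multiple $b$ of 30, the vector $\phi_j^b(v)$ is defined in the same way, except that $n_{\rm f}$ counts only blocks contained in $[b]$. Thus, $\phi_j^b(v)$ is non-increasing in $b$, and it equals $\phi_j(v)$ when $b\geq j$.

A {\sf tree} of level 0 at $v$ is a single leaf located at $v$. To grow a tree of level $j\geq1$ at $v$, we draw one word $w\gets p_j(v,\cdot)$, and attach to the root $B$ independent trees of level $j-1$ at $vw$. The path to each of the $B^j$ leaves is a lineage. To {\sf thin} a tree is to keep each leaf independently, with probability equal to the weight of its lineage. The vector that counts the kept leaves at each vertex has mean $\phi_j(v)$.

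A {\sf probe} from $(v,j)$ with {\sf base} $b\leq j$ follows a lineage from $(v,j)$ down to $x_b$, and then grows and thins a tree of level $b$ at $x_b$. Flags of levels above $b$ play no role in this thinning. We identify the probe with the vector that counts its kept leaves.

\paragraph{Generating the flags.}
No flag is set at levels $j\leq30$. For $j>30$, let $b(j)$ be the multiple of 30 that satisfies $30<j-b(j)\leq60$. An {\sf experiment of size $t$} for the step $(j,v,w)$ takes a group of $t$ probes from $(vw,j-1)$ and a group of $t$ probes from $(v,j)$, all independent and with base $b(j)$. It {\sf collides} if some vertex holds a kept leaf of each group. We use the size
\[
t=\alpha\cdot B^{j-b(j)},\quad\text{where $\alpha=B^{-2}$ for the coarse flag and $\alpha=B^{10}$ for the fine flag.}
\]
The flag is set if at least one of $K^2$ independent experiments collides.

\paragraph{Generating the values.}
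We draw a sample of $K^6$ words from $q_j(v,\cdot)$. Let $z$ be the least real number for which the average of $f(z-c_j(v,w))$ over the sample equals~1, and let
\[
\ell_j(v)=\min\{z,\ \ell_{j-1}(v)+10\}.
\]
Since charges are non-negative and $f(t)<1$ for $t<0$, we have $\ell_j(v)\geq0$.

\paragraph{The ideal tables.}
Each entry has its own independent random seed. In the analysis we use the {\sf ideal tables}, which are generated level by level as above, with two corrections.
\begin{itemize}
\item A flag is set also whenever its experiment has collision probability greater than $1/2$.
\item If, for some real $z'$, the sample average of $f(z'-c_j(v,w))$ deviates from its expectation under $q_j(v,\cdot)$ by more than $1/K$, then $z$ is defined by using the expectation instead of the average.
\end{itemize}
In the ideal tables, therefore, we always have
\begin{equation}\label{z:eq}
\Big|\sum_wq_j(v,w)\cdot f(z-c_j(v,w))-1\Big|\leq1/K.
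\end{equation}

\subsection{Two bounds on the values}
In this subsection we fix any outcome of the ideal tables. We show that values must eventually be large, and that a single unflagged walk keeps them small.

Call a non-negative random vector $Y$ of mean $y$ {\sf tame} if $\E[YY^\top]\leq\sum_\iota\mu_\iota\nu_\iota^\top$ for some non-negative vectors that satisfy $\sum_\iota\mu_\iota\leq B^2y$ and $\|\nu_\iota\|\leq1$. The zero vector is tame, and so is any mixture of tame vectors.

\begin{claim}[second moments]\label{tame:clm}
\begin{enumerate}
\item If $\|\phi_i(x)\|\leq1$ for all $x$ and all $i<b$, then every probe with base $b$ is tame.
\item If $Y$ and $Y'$ are independent and tame, with means $y$ and $y'$, then $\E[\ang{Y,Y'}^2]\leq B^4\ang{y,y'}$.
\item If, in addition, the sum of $t$ independent copies of $Y$ is orthogonal to the sum of $t$ independent copies of $Y'$ with probability at least $1/2$, then
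\[
\ang{y,y'}\leq2B^4/t^2+2B^2(\|y\|+\|y'\|)/t.
\]
\end{enumerate}
\end{claim}

\begin{proof}
A probe is a mixture of thinned trees of level $b$, so consider such a tree, with mean $y$. We expand $\E[YY^\top]$ over ordered pairs of leaves. Pairs of identical leaves contribute $\sum_xy(x)\one_x\one_x^\top$.

Consider pairs whose lowest common ancestor is at level $i$. Condition on the words drawn from the root down to, and including, this ancestor, and let $x$ be the vertex they lead to. The two leaves lie in independent trees of level $i-1$ at $x$. Let $\mu$ be the conditional mean of the kept leaves in the first of these trees. The corresponding mean for the second is at most $\phi_{i-1}(x)$, because ignoring the upper steps can only increase a weight. So the two trees contribute at most $\mu\,\phi_{i-1}(x)^\top$. Averaging over the conditioning, and summing over all ancestors at level $i$ and all ordered pairs of their children, the vectors $\mu$ add up to $(B-1)y$. Item~1 follows, since $1+b(B-1)\leq B^2$.

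Item~2 holds because $\E[\ang{Y,Y'}^2]\leq\sum_{\iota,\iota'}\ang{\mu_\iota,\mu'_{\iota'}}\ang{\nu_\iota,\nu'_{\iota'}}\leq B^4\ang{y,y'}$. Similarly, $\E[\ang{Y,y'}^2]\leq B^2\ang{y,y'}\|y'\|$, and symmetrically for $Y'$. Let $X$ be the inner product of the two sums in Item~3. Then $\E[X]=t^2\ang{y,y'}$, and
\[
{\rm Var}[X]\leq t^2\E[\ang{Y,Y'}^2]+t^3\big(\E[\ang{Y,y'}^2]+\E[\ang{Y',y}^2]\big)
\leq\E[X]\cdot\big(B^4+tB^2(\|y\|+\|y'\|)\big).
\]
Item~3 follows from $1/2\leq\Pr[X=0]\leq{\rm Var}[X]/\E[X]^2$.
\end{proof}

\begin{claim}[the flags control the norms]\label{norm:clm}
For all $j$ and $v$, it holds that $\|\phi_j(v)\|\leq1$.
\end{claim}

\begin{proof}
For $j\leq30$ we have $\|\phi_j^b(v)\|\leq B^{j-30}\leq1$ for every $b$. For $j>30$ we prove the claim by induction, together with the bound $\|\phi_j^{b(j)}(v)\|\leq B^6$.

Fix $j$ and $v$, and let $b=b(j)$ and $k=j-b$. Define $y_w=B^{1-k}\phi_{j-1}^b(vw)$, and for $U\subseteq W$ define $y_U=\sum_{w\in U}p_j(v,w)y_w$. By the induction hypothesis and the monotonicity in $b$, all these vectors have norm at most $B^{7-k}$.

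The vector $y_w$ is the mean of a probe from $(vw,j-1)$ that is retained with probability $B^{-2m}$ and is otherwise replaced by zero, where $m$ counts the coarse flags on its steps at levels $b+1,\ldots,j-1$. Likewise, $y_U$ is the mean of a probe from $(v,j)$ that is treated in the same way, and is also replaced by zero if its first word is not in $U$. These modified probes are tame, by Claim~\ref{tame:clm}, and they collide no more often than the original ones.

Fix one type of flag, with experiments of size $t=\alpha B^k$, and let $U$ be the set of words $w$ for which $(j,v,w)$ does not have this flag. For each $w\in U$, the experiment collides with probability at most $1/2$, so Item~3 of Claim~\ref{tame:clm} bounds $\ang{y_w,y_U}$. Averaging over $w$, we get
\begin{equation}\label{U:eq}
\|B^ky_U\|^2\leq2B^4/\alpha^2+4B^9/\alpha.
\end{equation}
For the coarse flag, the right-hand side is $2B^8+4B^{11}\leq B^{12}/4$. Since $\phi_j^b(v)=B^k(y_U+B^{-2}y_{W\setminus U})$, we obtain $\|\phi_j^b(v)\|\leq B^6/2+B^5\leq B^6$.

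For the fine flag, the right-hand side of Eq.~\eqref{U:eq} is at most $1/4$. A lineage whose first step has a fine flag pays a factor $B^{-7}$ that is ignored in $\phi_j^b(v)$. Hence $\phi_j(v)\leq B^ky_U+B^{-7}\phi_j^b(v)$, and $\|\phi_j(v)\|\leq1/2+1/B\leq1$.
\end{proof}

\begin{claim}[values are eventually large]\label{large:clm}
If the connected component of $v$ has at most $N$ vertices, then $B^{J-31-\ell_J(v)}\leq\sqrt N$.
\end{claim}

\begin{proof}
We first show that, for every level $j$ and every vertex $x$,
\begin{equation}\label{mass:eq}
\sum_wp_j(x,w)\cdot B^{-c_j(x,w)}\geq(1-281/K)\cdot B^{-\ell_j(x)}.
\end{equation}
If $\ell_j(x)=\ell_{j-1}(x)+10$, then the all-zero word alone suffices, since its probability is at least $1/B$ and its charge is at most $\ell_{j-1}(x)+9$. Otherwise $\ell_j(x)=z$, and we use the inequality
\[
f(t)\leq1+(B^t-1)/280.
\]
For $t\geq-20$, it follows from $f(t)\leq(B^t)^{1/280}$ by concavity. For $t<-20$, it follows from $f(t)=K^{-1/2}\leq279/280$. Combined with Eq.~\eqref{z:eq}, it gives $\sum_wq_j(x,w)B^{z-c_j(x,w)}\geq1-280/K$. Eq.~\eqref{mass:eq} follows, because $p_j\geq(1-1/K)q_j$.

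Let $m$ be the number of flagged steps in a lineage from $(v,J)$. Applying Eq.~\eqref{mass:eq} inductively, we get $\E[B^{-9m}]\geq(1-281/K)^JB^{-\ell_J(v)}\geq B^{-1-\ell_J(v)}$. The weight of the lineage is at least $B^{-30-9m}$, so the entries of $\phi_J(v)$ sum to at least $B^{J-31-\ell_J(v)}$. By Claim~\ref{norm:clm} and the Cauchy--Schwarz inequality, they sum to at most $\sqrt N$.
\end{proof}

\begin{claim}[one unflagged walk keeps the value small]\label{pair:clm}
Suppose that $x=vw$ and $v=xw'$, and that none of the steps $(j,v,w)$ and $(j,x,w')$, for $j\in[J]$, is flagged. Then, $\ell_J(v)\leq L$.
\end{claim}

\begin{proof}
Consider a draw from $q_{j+75}(v,\cdot)$, which is well defined for every $j\leq J$. Each of the $K^4$ candidates is accepted with probability at least $K^{-3/2}$, so one of them is accepted except with probability $e^{-K^2}$. In that case the output is distributed in proportion to $q_j(v,\cdot)f(\ell_j(v)-c_j(v,\cdot))$. Since $\ell_j(v)\leq z$, Eq.~\eqref{z:eq} shows that the normalizing factor is at most $1+1/K$. Using $c_j(v,w)=\ell_{j-1}(x)$, we get
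\[
q_{j+75}(v,w)\geq e^{-2/K}\cdot q_j(v,w)\cdot f(\ell_j(v)-\ell_{j-1}(x)).
\]
We multiply these inequalities over $j\in[J]$. In each residue class modulo 75, the probability starts at $1/|W|$ and ends at no more than~1. Hence $\prod_jf(\ell_j(v)-\ell_{j-1}(x))\leq e^2|W|^{75}\leq K^{525a+1}$.

Let $\beta_j=\ell_j(v)-\ell_{j-1}(x)$ and $\beta'_j=\ell_j(x)-\ell_{j-1}(v)$. We have just shown that $\sum_j\psi(\beta_j)\leq L/2$, and symmetrically $\sum_j\psi(\beta'_j)\leq L/2$. A value grows by at most 10 per level, so $\beta_j+\beta'_j\leq20$. This implies that $\psi(\beta_j)+\psi(\beta'_j)\geq\beta_j+\beta'_j$. Indeed, $\psi(t)\geq t$ for $t\leq40$, whereas if either argument exceeds 40 then the left-hand side is at least $40-20$. Summing over $j$, we get $\ell_J(v)+\ell_J(x)\leq L$.
\end{proof}

\subsection{Computing the tables}
The search generates an entry only when it is needed, and stores it for later use. The only point that requires care is that we cannot afford the fine flags of all the nodes in a tree.

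\paragraph{Running an experiment lazily.}
We generate all the probes, obtain the coarse flags in their trees, and declare each leaf {\em alive} with probability $B^{-30-2n_{\rm c}}$. The remaining factor in the weight is realized by independent coins, one for each leaf and block. The coin succeeds with probability $B^{-7}$ if the lineage of the leaf has a fine flag in that block, and with probability~1 otherwise. Revealing a coin requires at most 30 fine flags.

As long as some vertex holds a live leaf of each group, we pick two such leaves and reveal their coins block by block, {\em starting from the lowest levels}. If a coin fails, then its leaf is no longer alive, and we pick a new pair. If all the coins of both leaves succeed, we report a collision. If no pair remains, we report that there is none.

Number the blocks of these trees from the top, so that the $m^{\rm th}$ block ends at level $b-30(m-1)$, where $b$ is the base. If more than $K^2B^{14m}$ pairs reach the $m^{\rm th}$ block, for some $m$, then we abort the experiment and report an arbitrary outcome.

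\begin{claim}[the cost of the tables]\label{cost:clm}
Including all recursive computations, the following bounds on the number of moves hold at level $j$, for every outcome of the randomness:
\[
\mathsf{draw}_j\leq B^{j-61},\quad
\mathsf{coarse}_j\leq B^{j-1},\quad
\mathsf{fine}_j\leq B^{j+11},\quad
\mathsf{tree}_j\leq3jB^{j-1}\leq B^j,\quad
\mathsf{val}_j\leq B^{j+13}.
\]
They refer to drawing a word, computing a coarse flag, computing a fine flag, growing a tree along with its coarse flags, and computing a value.
\end{claim}

\begin{proof}
We use induction on $j$. A draw is free for $j\leq75$. For $j=i+75$,
\[
\mathsf{draw}_j\leq K^4(\mathsf{draw}_i+1+\mathsf{val}_i+\mathsf{val}_{i-1}+\mathsf{coarse}_i+\mathsf{fine}_i)\leq B^{i+14}=B^{j-61}.
\]
Flags are free for $j\leq30$. For $j>30$, let $b=b(j)$, so that $j-60\leq b\leq j-31$. Generating a probe costs at most $60(1+B^{j-61})+B^b\leq KB^b$. Revealing the coins in one experiment costs at most
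\[
\sum_{m\geq1}K^2B^{14m}\cdot60\cdot B^{b-30(m-1)+11}\leq120K^2B^{b+25}\leq B^{j-5}.
\]
So a flag costs at most $K^2(1+2\alpha B^{j-b}\cdot KB^b+B^{j-5})\leq\alpha B^{j+1}$, which gives the bounds for both types. Lastly,
\begin{align*}
\mathsf{tree}_j&\leq B\cdot\mathsf{tree}_{j-1}+1+\mathsf{draw}_j+\mathsf{coarse}_j\leq3jB^{j-1},\\
\mathsf{val}_j&\leq\mathsf{val}_{j-1}+K^6(\mathsf{draw}_j+1+\mathsf{val}_{j-1}+\mathsf{coarse}_j+\mathsf{fine}_j)\leq B^{j+13}.\qedhere
\end{align*}
\end{proof}

\begin{claim}[the computed tables are ideal]\label{ideal:clm}
Fix a vertex $s$. With probability at least $1-e^{-K^2/4}$, every draw and every entry at a vertex within distance $2r$ of $s$, and every tree grown at such a vertex, is computed using only entries that equal their ideal counterparts.
\end{claim}

\begin{proof}
Say that an entry {\em errs} if its procedure, when run with its own seed and with the ideal versions of the entries that it consults, does not return the ideal entry. We bound the probability of an error conditioned on all the entries that precede it.

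A flag errs only if an experiment is aborted, or if none of the $K^2$ experiments collides although the collision probability exceeds $1/2$. The latter event has probability at most $2^{-K^2}$. As for aborting, consider a pair that reaches the $m^{\rm th}$ block. It has $2m$ coins left, each of which is either known to succeed or is unrevealed. With conditional probability at least $B^{-14m}$ they all succeed, and the experiment ends. So the limit for this block is exceeded with probability at most $e^{-K^2}$.

For the values we use the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas}: the empirical distribution function of $n$ independent samples deviates somewhere by more than $\eta$ with probability at most $2e^{-2n\eta^2}$. We apply it to the charges, with $n=K^6$ and $\eta=K^{-2}$. Since $f$ is monotone and takes values in $[0,K]$, a value errs with probability at most $2e^{-2K^2}$.

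Thus, each entry errs with probability at most $e^{-K^2/2}$. Every move in the recursion decreases the level, so all the relevant entries belong to vertices within distance $r(J+2)$ of $s$. There are at most $|W|^{J+2}\cdot J(2|W|+1)\leq B^{a(J+4)}\leq e^{K^2/4}$ such entries. If none of them errs, the claim follows by induction on the level.
\end{proof}

\subsection{Proof of Theorem~\ref{search:thm}}\label{search:sec}

\paragraph{The actual search.}
Starting at $s$, we run the following stage for $J=1,2,\ldots$, with new tables each time.
\begin{enumerate}
\item Query all the edges incident to vertices within distance $2r$ of $s$. At each such vertex, grow $B^{578}$ independent trees of each level $j<J$.
\item Compute $\ell_J(s)$.
\item If the edges seen so far contain a negative cycle, output it. Otherwise, halt if $\ell_J(s)>L$, and proceed to the next stage if $\ell_J(s)\leq L$.
\end{enumerate}

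\paragraph{The query complexity.}
Write $B_J$ for the value of $B$ in stage $J$. By Claim~\ref{cost:clm}, this stage makes at most $B_J^{J+O(a)}$ queries. Let $J^*$ be the least $J$ such that $B_J^{J-31-L}>\sqrt N$, and note that $J^*=O(a+\log N)$. By minimality, and since $(B_J/B_{J-1})^{J-1}\leq e^7$, the first $J^*$ stages make at most
\[
\sqrt N\cdot B_{J^*}^{O(a)}=\sqrt N\cdot(\delta^{-1}\log N)^{O(1/\delta^2)}
\]
queries. For $J\geq J^*$, Claim~\ref{large:clm} shows that the ideal value $\ell_J(s)$ exceeds $L$. By Claim~\ref{ideal:clm}, stage $J+1$ is then reached with probability at most $e^{-K^2/4}$, whereas its cost is $e^{O(K\log K)}$. So the later stages contribute $O(1)$ to the expectation. This proves Item~1, and shows that the search halts with probability~1.

\paragraph{The hidden subgraph.}
Fix a weighting as in Item~2, and drop the edges of weight zero. For a subgraph $H$, let $\deg_H(v)$ be the weight of the edges of $H$ that are incident to $v$. The next claim is Trevisan's argument~\cite{T}, stated for signed graphs.

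\begin{claim}[a heavy subgraph with a spectral gap]\label{core:clm}
There is a subgraph $H$ of total weight at least $\delta/2$ such that, for every $y:V\to\mathbb R$,
\[
\sum_{e=\{u,v\}\in H}\wt(e)\cdot(y_u-\sigma(e)y_v)^2\geq2\lambda\sum_v\deg_H(v)\cdot y_v^2.
\]
\end{claim}

\begin{proof}
Start with $H=G$, and suppose that some $y$ violates the inequality. We may assume that $y$ vanishes on the isolated vertices of $H$, and that $\max_v|y_v|=1$. Pick a uniform $\theta\in(0,1]$, and let $\xi_v$ be the sign of $y_v$ if $y_v^2\geq\theta$, and $\xi_v=0$ otherwise. Then $\E|\xi_v|=y_v^2$, and $\E|\xi_u-\sigma(e)\xi_v|\leq|y_u-\sigma(e)y_v|\cdot(|y_u|+|y_v|)$. By the Cauchy--Schwarz inequality, some choice of $\theta$ gives a non-zero $\xi$ with
\[
\sum_{e=\{u,v\}\in H}\wt(e)\cdot|\xi_u-\sigma(e)\xi_v|\leq\sqrt{4\lambda}\sum_v\deg_H(v)|\xi_v|
=\frac\delta4\sum_v\deg_H(v)|\xi_v|.
\]
Color the support of $\xi$ according to $\xi$, and delete from $H$ all the edges that meet it. Among the deleted edges, those that are violated or that leave the support carry at most a $\delta/2$ fraction of the weight. Repeat this until the inequality holds, and then color the remaining vertices arbitrarily. The resulting coloring violates weight at most $\delta/2+\wt(H)$, and this quantity must be at least $\delta$.
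\end{proof}

Consider the lazy random walk on $H$, which stays in place with probability $1/2$ and otherwise traverses an incident edge chosen in proportion to its weight. It is reversible with respect to the distribution $\pi(v)\propto\deg_H(v)$. Let $P$ be its transition matrix, with the entry of each edge multiplied by its sign. Then $P$ is self-adjoint and positive semi-definite on $L^2(\pi)$, and by Claim~\ref{core:clm} its norm is at most $1-\lambda$.

The distribution $\pi$ selects a random endpoint of an edge of $H$ that is chosen according to weight. Since $\wt(H)\geq\delta/2$, Item~2 follows once we show that the search succeeds with probability at least $0.99$ when $s\gets\pi$. As $\sum_J1/B_J<0.01$, it suffices to prove the following.

\begin{claim}[a stage rarely gives up]
Let $s\gets\pi$, and run stage $J$ from $s$. The probability that $\ell_J(s)>L$ and no negative cycle is found is at most $1/B$.
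\end{claim}

\begin{proof}
By Claim~\ref{ideal:clm}, we may use the ideal tables, at an additive cost of $e^{-K^2/4}$. Take an $r$-step lazy walk on $H$ from $s$, independently of the tables. Let $x$ be its endpoint, let $w$ be the word that describes it, and let $w'$ describe the reversed walk. By reversibility, $(s,w)$ and $(x,w')$ have the same distribution.

Fix a level $j>30$ and the tables of all lower levels. Let $h(v)$ be the mean of a probe from $(v,j-1)$ with base $b(j)$. By Claim~\ref{norm:clm}, $\|h(v)\|\leq1$. Write $h(v)=h^+(v)+h^-(v)$, according to the sign of the walk from $v$ to the leaf. For a vertex $v$ of $H$, let $\omega$ be the word of an $r$-step lazy walk on $H$ from $v$, and define
\[
u^\pm(v)=\E_\omega\big[h^{\pm\sigma(v,\omega)}(v\omega)\big],\qquad\gamma_j(v)=\ang{u^+(v),u^-(v)}.
\]
Call $v$ {\sf $j$-conflicted} if $\gamma_j(v)\geq B^{-286}$.

\smallskip
{\em A conflicted vertex reveals a negative cycle.}
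Suppose that $v\in\{s,x\}$ is $j$-conflicted. By averaging, there are words $\omega_1$ and $\omega_2$ such that
\[
\big\langle h^{\sigma(v,\omega_1)}(v\omega_1),\ h^{-\sigma(v,\omega_2)}(v\omega_2)\big\rangle\geq B^{-286}.
\]
Take independent probes from $(v\omega_1,j-1)$ and $(v\omega_2,j-1)$. Let $X$ count the pairs of kept leaves, one from each probe, that lie at the same vertex and are reached from $v$ by walks of opposite signs. Then $\E[X]\geq B^{-286}$, and $\E[X^2]\leq B^4$ by Claim~\ref{tame:clm}. Hence $\Pr[X>0]\geq B^{-576}$. A tree of level $j-1$ contains such a probe, and both $v\omega_1$ and $v\omega_2$ are within distance $2r$ of $s$. So Step~1 makes at least $B^{577}$ independent trials, and except with probability $e^{-B}$ it traverses a negative closed walk. Such a walk contains a negative cycle.

\smallskip
{\em Steps from other vertices are rarely flagged.}
Let $\bar h(v)$ be the mean of a probe from $(v,j)$ with base $b(j)$, which also has norm at most~1. An experiment for $(j,v,\omega)$ has size $t\leq B^{70}$, so it collides with probability at most $B^{140}\ang{h(v\omega),\bar h(v)}$. An ideal flag is set with probability at most $K^2$ times the collision probability; this is trivial when the latter exceeds $1/2$. Averaging over $\omega$, and accounting for both flags, the step is flagged with probability at most
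\[
2K^2B^{140}\cdot\|u^+(v)+u^-(v)\|\leq2K^2B^{140}\cdot\Big(\|u^+(v)-u^-(v)\|+2\sqrt{\gamma_j(v)}\Big).
\]
Now, $u^+-u^-=P^r(h^+-h^-)$, where $P^r$ acts on each coordinate of the vectors separately. Therefore,
\[
\E_{v\gets\pi}\big[\|u^+(v)-u^-(v)\|^2\big]\leq(1-\lambda)^{2r}\leq B^{-286}.
\]
It follows that the probability that $(j,s,w)$ is flagged while $s$ is not $j$-conflicted is at most $6K^2B^{-3}$. The same bound holds for $(j,x,w')$ and $x$.

\smallskip
By Claim~\ref{pair:clm}, if $\ell_J(s)>L$, then $(j,s,w)$ or $(j,x,w')$ is flagged for some $j$. Thus, the event in the claim has probability at most $e^{-K^2/4}+e^{-B}+12JK^2B^{-3}\leq1/B$.
\end{proof}

This completes the proof of Theorem~\ref{search:thm}.

\section{The Cycle-freeness Tester}
Following~\cite{CGRSSS,G:aug}, we give the edges independent uniform signs, which are chosen on the fly, and search for a negative cycle. The next lemma is the form of the conjecture of~\cite[Sec.~3]{G:aug} that applies to arbitrary edge weights. The unweighted case is essentially~\cite[Lem.~3.1]{CGRSSS}, and we include a proof of it for completeness.

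\begin{lem}[the reduction loses a constant factor]\label{sign:lem}
Let $\Phi$ be the least total weight of a set of edges whose removal makes a weighted graph $G$ cycle-free. Under uniformly random signs, the expected frustration of $G$ is at least $\Phi/200$.
\end{lem}

\begin{proof}
Suppose first that all weights equal~1, so that $\Phi$ is the cycle rank, and assume that $\Phi\geq1$. Repeatedly delete vertices of degree at most one, and suppress vertices of degree two (other than those carrying a single loop), giving each new edge the product of the two signs. This does not increase the frustration, preserves the cycle rank, and keeps the signs independent and uniform. Each remaining component is a single loop or has minimum degree three. Hence, the number $m$ of remaining edges satisfies $\Phi\leq m\leq3\Phi$.

Call two signings equivalent if their ratio has the form $\chi(u)\chi(v)$ for a coloring $\chi$. There are $2^\Phi$ equivalence classes, all of the same size. A signing of frustration at most $m/50$ is equivalent to one with at most $m/50$ negative edges. There are at most $2^{H_2(1/50)\cdot m}\leq2^{\Phi/2}$ signings of the latter kind, where $H_2$ is the binary entropy function. So the expected frustration is at least $(1-2^{-1/2})\cdot\Phi/50\geq\Phi/200$.

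For general weights, let $G_t$ be the unweighted graph of the edges that weigh more than $t$. A spanning forest of maximum weight contains a spanning forest of every $G_t$, so $\Phi$ is the integral over $t>0$ of the cycle rank of $G_t$. The weight violated by a coloring is the integral of the number of edges that it violates in $G_t$. Hence, the frustration of $G$ is at least the integral of the frustration of $G_t$. Taking expectations, the lemma follows from the unweighted case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyc:thm}]
Use the weights $\wt(\{u,v\})=(\D(u)+\D(v))/d$. If $G$ is $\e$-far from cycle-free, then $\Phi>\e/2$. The frustration never exceeds $\Phi$, since a forest can be colored with no violations. By Lemma~\ref{sign:lem}, it is therefore at least $\e/800$ with probability at least $1/400$. We run the tester of Theorem~\ref{bip:thm} on the signed graph, with $\delta=\e/800$, and repeat a constant number of times with new signs. We reject only upon finding a cycle.
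\end{proof}

\section{The Lower Bound}
We now prove Theorem~\ref{lb:thm}. Let
\[
h=\min\left\{\lfloor1/(40d\e)\rfloor-1,\ \lfloor0.2\log_2(N/20)\rfloor\right\},
\]
and let $n$ be the largest even integer not exceeding $N/(10\cdot2^h)$. Note that $2^h\leq n^{1/4}$. Let $q=\lfloor10^{-4}\cdot2^h\sqrt n\rfloor$, so that $q\leq n^{3/4}$ and $q=\Omega(2^{h/2}\sqrt N)$. It suffices to show that a tester needs $q/20$ queries and samples in expectation.

\paragraph{The two distributions.}
There are $n$ {\em hubs}, each having three {\em ports}. A port is a complete binary tree with $2^h$ leaves, whose root is adjacent to the hub. Every leaf has a private auxiliary vertex, which is initially isolated. We add isolated vertices to reach a total of $N$. This much is fixed and is known to the tester.

We choose a uniform perfect matching of the $3n$ ports, and a uniform {\em special leaf} in each port. The matching defines a 3-regular multigraph on the hubs, and we give signs to its edges. If a matched pair has sign $-1$, we join its special leaves by an edge. Otherwise, we join them by a path of length two, through the auxiliary vertex of the special leaf of the first port. The resulting path between the two hubs is odd exactly when the sign is $-1$. The distribution $\D$ selects a uniform port, and then a uniform vertex among the $h+1$ vertices on the path from its root to its special leaf.

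In the {\sc yes} distribution, the signs are $\chi(u)\chi(v)$ for a uniform coloring $\chi$ of the hubs, and so the graph is bipartite. In the {\sc no} distribution, the signs are independent and uniform. In that case, except with probability $2^n\cdot2^{-(1-H_2(1/20))\cdot3n/2}=o(1)$, every coloring of the hubs violates more than $3n/40$ matched pairs. Each violated pair forces the removal of an edge from its path, and this edge has an endpoint of probability $1/(3n(h+1))$ in one of the two ports. The distance from Bipartiteness thus exceeds $1/(40d(h+1))\geq\e$.

\paragraph{Indistinguishability.}
We strengthen the oracles. To {\em reveal} a port is to disclose its mate, both special leaves, and their sign. A sample reveals a uniform port. A {\em guess} specifies a leaf, and reveals its port if the leaf is special. Each graph query can be answered using at most one guess. We give the tester $q$ samples at the start, and then allow it $q$ guesses. As long as the revealed pairs form a forest on the hubs, their signs are independent and uniform under both distributions, and the two views are identically distributed. It remains to bound the probability that a cycle is revealed.

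Any given $i$ matched pairs are all revealed by the samples with probability at most $(q/n)^i\leq n^{-i/4}$. The multigraph has $O(n)$ connected subgraphs with five edges, and its expected number of cycles of length at most four is $O(1)$. So, with probability $1-o(1)$, the samples reveal a forest whose components have at most five hubs each.

A guess at an unrevealed port that has received fewer than $2^{h-1}$ guesses succeeds with probability at most $2^{1-h}$. At most $2^{1-h}q$ ports receive $2^{h-1}$ guesses. Hence, the expected number of pairs revealed by guesses is at most $4q/2^h$, and with probability at least $0.98$ there are at most $k=\sqrt n/50$ of them. Each such revelation matches a port to a uniform choice among at least $2n$ unrevealed ports. At most $15(k+1)$ of these belong to its own component. The probability that one of the first $k$ revelations closes a cycle is thus at most $15k(k+1)/(2n)<0.01$.

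It follows that the two views are at statistical distance at most $0.03+o(1)$. On the other hand, a tester of expected complexity at most $q/20$, when stopped after $q$ operations, would distinguish them with gap at least $1/3-1/10-o(1)$. The theorem follows.\qed

\end{document}
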